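\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\VR}{\mathsf{VR}}
\newcommand{\DR}{\mathsf{DR}}
\newcommand{\wann}{\mathcal{A}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\into}{\hookrightarrow}

\title{A Short Computation of the Degree-Rips Complexes\\ of an Annulus with Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An annulus of high density around a disc of low density is a basic model of data with outliers. Rolle determined the homotopy types of its degree-Rips complexes by reducing them to the Vietoris--Rips complexes of a circle, which are known from work of Adamaszek--Adams. We give a short proof of this reduction, and so of Rolle's theorem. The concavity of one quadratic polynomial shows that the vertex sets are annuli, with no case analysis. One identity of plane geometry then collapses each complex onto the complex of its inner circle in finitely many steps. The same proof covers the annulus without outliers.
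\end{abstract}

\section{Introduction}

\subsection{Background}

Degree-Rips, introduced by Lesnick--Wright \cite{LW}, adds a density threshold $k$ to the scale parameter $s$ of the Vietoris--Rips complex. A point is admitted as a vertex only if its $s$-ball has mass at least $k$, so one expects outliers to be suppressed. Blumberg--Lesnick \cite{BL} tested this expectation on samples from an annulus, with a few extra points scattered in the hole.

To explain their experiments, Rolle \cite{Rolle} studied the distribution behind the samples. This is the weighted annulus $\wann(R,Q,w)$, whose measure $\mu$ spreads mass $1-w$ evenly over the annulus with radii $R<Q$, and mass $w$ evenly, at a lower density, over the hole. He showed that a sequence of curves cuts the $(s,k)$-plane into regions on which the degree-Rips complex is empty, an odd-dimensional sphere, or contractible. Our purpose is to prove this more simply.

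\subsection{The homotopy types of degree-Rips}

We state the theorem with an explicit formula for the curves. The remaining definitions are in Section~\ref{sec:prelim}. Put
\[
	d_\ell = 2\sin\frac{\pi\ell}{2\ell+1} \quad (\ell=0,1,2,\dots), \qquad d_\infty = 2,
\]
so that $0=d_0<d_1<\dots<d_\infty$. For a weighted annulus $\wann$, $s>0$ and $0\le\ell\le\infty$, let
\begin{equation}\label{eq:phi}
	\varphi_\ell(s)=\sup\bigl\{\,\mu(B(p,s)) : p\in\wann,\ d_\ell\|p\|<s\,\bigr\}.
\end{equation}
These are the same curves as in \cite{Rolle}, described differently; see Remark~\ref{rem:same}.

\begin{theorem}[Rolle]\label{thm:main}
Let $\wann=\wann(R,Q,w)$ be a weighted annulus with $w>0$. The maps $\varphi_\ell\colon(0,\infty)\to[0,1]$ are continuous, and for all $s>0$ and $k\in[0,1]$,
\[
	\DR(\wann)(s,k)\simeq
	\begin{cases}
	\emptyset & \text{if } k>\varphi_0(s),\\
	S^{2\ell+1} & \text{if } \varphi_\ell(s)>k>\varphi_{\ell+1}(s),\quad 0\le\ell<\infty,\\
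	* & \text{if } \varphi_\infty(s)>k.
	\end{cases}
\]
If $s\le s'$ and $k'\le k$, and both $(s,k)$ and $(s',k')$ satisfy the middle condition with the same $\ell$, then the inclusion $\DR(\wann)(s,k)\into\DR(\wann)(s',k')$ is a homotopy equivalence.
\end{theorem}

In \cite{Rolle} the last assertion is stated for $\ell>0$; here $\ell=0$ is included.

The overall plan is Rolle's: show that the vertex set is an annulus, pass to its inner circle, and apply the Adamaszek--Adams theorem on the circle. Like Rolle, we quote that theorem (Theorem~\ref{thm:circle} below). Apart from it we use only textbook facts. There are three simplifications.

First, to see that the vertex set is an annulus, one must show that the mass of a ball never falls and then rises as its centre moves outward. The proof in \cite{Rolle} divides the possible centres and radii into regions, establishes sign and monotonicity properties of an auxiliary derivative, and locates the maximum separately in three ranges of $s$. We observe instead that, for every $s$, the sign of the derivative of the mass is controlled by a single concave polynomial (Lemma~\ref{lem:interval}).

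Second, the passage to the inner circle in \cite{Rolle} goes through homotopy groups, using compactness, uniform continuity and Whitehead's theorem. We write radial projection as a finite composite of simplicial retractions, each contiguous to the identity (Proposition~\ref{prop:collapse}).

Third, with formula \eqref{eq:phi} the required bounds on the inner radius are immediate. We never need to find the centre of the heaviest ball.

\subsection{Related work}

We know of no proof of Theorem~\ref{thm:main} besides the original one. That an annulus and its inner circle have homotopy equivalent Vietoris--Rips complexes goes back to Adamaszek--Adams \cite[Prop.~10.1]{AA}, via Hausmann's theorem on crushings \cite[Prop.~2.2]{Hausmann}; we use neither result. The idea of pushing the outermost vertices inward by discrete steps appears in Rips's argument for hyperbolic groups, and in Euclidean space in work of Latschev \cite[Lemma~2.1]{Latschev} and Leme\v{z}--Virk \cite[Sec.~3]{LV}. Our version moves a whole ring at once, and the estimate it needs is Stewart's classical identity for a triangle.

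The derivative of the area of a lens (Lemma~\ref{lem:lens}) is also known; see \cite[Sec.~4]{Rolle}, and \cite{CE} for arbitrary unions of discs. We include a proof by slicing. For inference with degree bifiltrations on general manifolds, in a restricted range of parameters, see Kerber--Razanaparany \cite{KR}.

\section{Preliminaries}\label{sec:prelim}

Subsets of $\bbR^2$ carry the Euclidean metric, and $B(p,s)$ is the open ball in $\bbR^2$ with centre $p$ and radius $s$. For $0\le P\le T$ we put $A_{P,T}=\{p: P\le\|p\|\le T\}$ and $S^1_P=A_{P,P}$. Thus discs, circles and the origin count as annuli. We write $x_+=\max(x,0)$.

\begin{definition}
For $X\subseteq\bbR^2$ and $s>0$, the simplices of the \textbf{Vietoris--Rips complex} $\VR(X)(s)$ are the finite non-empty subsets of $X$ of diameter less than $s$. If $X$ carries a probability measure $\mu$ and $k\in[0,1]$, the \textbf{degree-Rips complex} is
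\[
	\DR(X)(s,k)=\VR(X_{(s,k)})(s), \qquad\text{where } X_{(s,k)}=\{p\in X:\mu(B(p,s))\ge k\}.
\]
\end{definition}

\begin{definition}
Let $0<R<Q$ and $w\ge0$, and suppose that
\[
	a=\frac{w}{\pi R^2} \quad\text{is less than}\quad b=\frac{1-w}{\pi(Q^2-R^2)}.
\]
Let $\mu$ be the probability measure on $\bbR^2$ with density $a$ on $B(0,R)$, $b$ on $A_{R,Q}$, and $0$ elsewhere. The \textbf{weighted annulus} $\wann(R,Q,w)$ is the support of $\mu$, equipped with $\mu$. Its underlying space is $A_{0,Q}$ if $w>0$, and $A_{R,Q}$ if $w=0$.
\end{definition}

Simplicial maps $f,g\colon K\to L$ are \textbf{contiguous} if $f(\sigma)\cup g(\sigma)$ is a simplex of $L$ for each simplex $\sigma$ of $K$. Contiguous maps are homotopic, whether or not the complexes are finite \cite[Sec.~3.5]{Spanier}.

\begin{theorem}[Adamaszek--Adams {\cite[Theorem~7.4]{AA}}]\label{thm:circle}
If $0\le\ell<\infty$ and $d_\ell<t\le t'\le d_{\ell+1}$, then $\VR(S^1_1)(t)\simeq S^{2\ell+1}$, and the inclusion $\VR(S^1_1)(t)\into\VR(S^1_1)(t')$ is a homotopy equivalence.
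\end{theorem}

In \cite{AA} the distance between two points is the fraction $\theta\in[0,\frac12]$ of the circle that separates them, and the thresholds are $\ell/(2\ell+1)$. The Euclidean distance on $S^1_1$ is the strictly increasing function $2\sin\pi\theta$ of this fraction, which gives the form above.

\section{Collapsing an annulus to its inner circle}

For $t\ge0$, let $f_t\colon\bbR^2\to\bbR^2$ fix the points of norm at most $t$, and send every other point $x$ to $tx/\|x\|$.

\begin{proposition}\label{prop:collapse}
For $0\le P\le t\le T$ and $s>0$, the map $f_t$ is a simplicial map and a homotopy equivalence $\VR(A_{P,T})(s)\to\VR(A_{P,t})(s)$.
\end{proposition}

\begin{proof}
Since $f_t\circ f_{t'}=f_t$ for $t\le t'$, we may subdivide $[t,T]$ into finitely many pieces and assume $T^2-t^2<s^2$. We claim that, for $x,y\in A_{P,T}$,
\begin{equation}\label{eq:push}
	\|x-y\|<s \quad\Longrightarrow\quad \|f_t(x)-y\|<s.
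\end{equation}
This is trivial if $\|x\|\le t$. Otherwise $f_t(x)=\lambda x$ with $\lambda=t/\|x\|\in[0,1)$. Expanding both sides verifies Stewart's identity
\[
	\|\lambda x-y\|^2=\lambda\,\|x-y\|^2+(1-\lambda)\bigl(\|y\|^2-\lambda\|x\|^2\bigr).
\]
Here $\|y\|^2-\lambda\|x\|^2=\|y\|^2-t\|x\|\le T^2-t^2<s^2$. So the right side is a convex combination of two numbers less than $s^2$, which proves \eqref{eq:push}.

Applying \eqref{eq:push} again, to the pair $y,f_t(x)$, gives $\|f_t(y)-f_t(x)\|<s$ as well. Hence $\sigma\cup f_t(\sigma)$ is a simplex whenever $\sigma$ is. Thus $f_t$ is a simplicial retraction onto $\VR(A_{P,t})(s)$ which, as a self-map of $\VR(A_{P,T})(s)$, is contiguous to the identity.
\end{proof}

\section{Vertex sets and boundary curves}

We now show that the vertex sets of degree-Rips are annuli, and deduce Theorem~\ref{thm:main}. Fix $s>0$. For $r>0$ and $c\ge0$, let $\alpha_r(c)$ be the area of $B(0,r)\cap B((c,0),s)$, and define the polynomial
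\[
	h_r(u)=4s^2u-(u+s^2-r^2)^2 .
\]

\begin{lemma}\label{lem:lens}
For all $c>0$ we have $\alpha_r'(c)=-\sqrt{h_r(c^2)_+}\,/\,c$.
\end{lemma}

\begin{proof}
The slice of $B((c,0),s)$ at height $y\in(-s,s)$ is a segment with endpoints $(c\pm z,y)$, where $z=\sqrt{s^2-y^2}$. Let $\chi$ be the indicator function of $B(0,r)$. The length of the part of the segment inside $B(0,r)$ is a continuous, piecewise linear function of $c$, with slope $\chi(c+z,y)-\chi(c-z,y)$. The endpoints have squared norms $c^2+s^2\pm2cz$. So, apart from finitely many $c>0$, the slope is $-1$ when
\[
	|c^2+s^2-r^2|<2cz, \qquad\text{that is, when}\qquad 4c^2y^2<h_r(c^2),
\]
and is $0$ otherwise. For fixed $c$, the solutions $y$ of this inequality fill a subinterval of $(-s,s)$ of length $L(c)=\sqrt{h_r(c^2)_+}/c$. Fubini's theorem gives $\alpha_r(c_2)-\alpha_r(c_1)=-\int_{c_1}^{c_2}L(c)\,dc$ for $0<c_1<c_2$, and $L$ is continuous.
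\end{proof}

Let $\mu$ be the measure of a weighted annulus, and put
\[
	\nu_s(c)=\mu\bigl(B((c,0),s)\bigr)=b\,\alpha_Q(c)-(b-a)\,\alpha_R(c).
\]
Since $\mu$ has a bounded density, $\nu_s(c)$ is jointly continuous in $s$ and $c$. By rotational symmetry, $\mu(B(p,s))=\nu_s(\|p\|)$.

\begin{lemma}\label{lem:interval}
For every $k$, the set $\{c\in[0,Q]:\nu_s(c)\ge k\}$ is a closed interval or is empty.
\end{lemma}

\begin{proof}
Let $g=b^2h_Q-(b-a)^2h_R$. For $c>0$, Lemma~\ref{lem:lens} gives
\[
	c\,\nu_s'(c)=\sqrt{(b-a)^2h_R(c^2)_+}-\sqrt{b^2h_Q(c^2)_+}\,.
\]
As $x\mapsto\sqrt{x_+}$ is non-decreasing, it follows that
\[
	\nu_s'(c)<0 \quad\Longrightarrow\quad g(c^2)>0 \quad\Longrightarrow\quad \nu_s'(c)\le0 .
\]
The polynomial $g(u)$ has degree at most two, and it is concave because its coefficient of $u^2$ is $(b-a)^2-b^2\le0$. It is positive at $u=(Q+s)^2$, because
\[
	h_r\bigl((Q+s)^2\bigr)=\bigl(2s(Q+s)\bigr)^2-\bigl(2s(Q+s)+Q^2-r^2\bigr)^2
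\]
is zero for $r=Q$ and negative for $r=R$.

Now suppose $\nu_s'(c)<0$ for some $c\in(0,Q)$. Then $g$ is positive at both ends of $[c^2,(Q+s)^2]$, hence on all of it, and so $\nu_s'\le0$ on $[c,Q]$. By the mean value theorem, there are therefore no $c_1<c_2<c_3$ in $[0,Q]$ with $\nu_s(c_1)>\nu_s(c_2)$ and $\nu_s(c_2)<\nu_s(c_3)$. So the set in question is convex, and it is closed by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $w>0$, the space $\wann$ is the disc of radius $Q$. Reading $s/d_0$ as $\infty$, we have
\begin{equation}\label{eq:max}
	\varphi_\ell(s)=\max_{0\le t\le1}\ \nu_s\bigl(t\cdot\min(s/d_\ell,\,Q)\bigr).
\end{equation}
This is the maximum of a jointly continuous function over a fixed compact set, so $\varphi_\ell$ is continuous.

Since $\varphi_0(s)$ is the largest mass of an $s$-ball centred in $\wann$, the vertex set $\wann_{(s,k)}$ is empty exactly when $k>\varphi_0(s)$. Otherwise, it is an annulus $A_{P,T}$ by Lemma~\ref{lem:interval}, and Proposition~\ref{prop:collapse} gives a homotopy equivalence
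\[
	f_P\colon\DR(\wann)(s,k)\to\VR(S^1_P)(s).
\]
By \eqref{eq:phi}, some vertex $p$ satisfies $d_\ell\|p\|<s$ if $\varphi_\ell(s)>k$, and none does if $k>\varphi_\ell(s)$. As $P$ is the least norm of a vertex, we obtain, for $0\le\ell\le\infty$,
\[
	\varphi_\ell(s)>k \ \Longrightarrow\ d_\ell P<s, \qquad\qquad
	k>\varphi_\ell(s) \ \Longrightarrow\ s\le d_\ell P .
\]

If $\varphi_\infty(s)>k$, then $2P<s$. Every finite non-empty subset of $S^1_P$ is then a simplex, so $\VR(S^1_P)(s)$ is contractible.

If $\varphi_\ell(s)>k>\varphi_{\ell+1}(s)$, then $P>0$ and $d_\ell<s/P\le d_{\ell+1}$. Rescaling $f_P$, we see that $x\mapsto x/\|x\|$ is a homotopy equivalence from $\DR(\wann)(s,k)$ to $\VR(S^1_1)(s/P)$. By Theorem~\ref{thm:circle}, the latter is homotopy equivalent to $S^{2\ell+1}$.

Finally, let $(s',k')$ be as in the last assertion, with inner radius $P'$. Then $\wann_{(s,k)}\subseteq\wann_{(s',k')}$, so $P'\le P$, and therefore $d_\ell<s/P\le s'/P'\le d_{\ell+1}$. The square
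\[
\begin{array}{ccc}
	\DR(\wann)(s,k) & \into & \DR(\wann)(s',k')\\[3pt]
	\big\downarrow & & \big\downarrow\\[3pt]
	\VR(S^1_1)(s/P) & \into & \VR(S^1_1)(s'/P')
\end{array}
\]
commutes, since both vertical homotopy equivalences are given by $x\mapsto x/\|x\|$. The bottom map is a homotopy equivalence by Theorem~\ref{thm:circle}, and hence so is the top map.
\end{proof}

\begin{remark}\label{rem:same}
Rolle defines the $\ell$-th curve as $\nu_s(\min(s/d_\ell,\omega(s)))$, where $\omega(s)$ is the least maximizer of $\nu_s$ on $[0,Q]$. Lemma~\ref{lem:interval} implies that $\nu_s$ is non-decreasing on $[0,\omega(s)]$, so his formula agrees with \eqref{eq:max}. One also sees from \eqref{eq:max} that $\varphi_\ell(s)$ decreases to $\varphi_\infty(s)$ as $\ell\to\infty$. Thus Theorem~\ref{thm:main} covers every point $(s,k)$ that lies on none of the curves.
\end{remark}

\section{The case without outliers}

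For $w=0$ we keep definition \eqref{eq:phi}, with $\sup\emptyset=0$. Then $\varphi_\ell(s)=0$ if $s\le d_\ell R$, and otherwise $\varphi_\ell(s)$ is the maximum of $\nu_s$ on $[R,\min(s/d_\ell,Q)]$. As in Remark~\ref{rem:same}, these are the curves of \cite[Sec.~5]{Rolle}, and we recover the theorem proved there.

\begin{theorem}[Rolle]
All assertions of Theorem~\ref{thm:main}, except the continuity of the $\varphi_\ell$, hold for $\wann(R,Q,0)$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:interval} allows $a=0$. The norms of the vertices form the intersection of its interval with $[R,Q]$, so the vertex set is again empty or an annulus. The proof of Theorem~\ref{thm:main} now applies unchanged from its second paragraph on.
\end{proof}

\section{Conclusions}

Beyond rotational symmetry and continuity, the only property of the measure that the computation needs is Lemma~\ref{lem:interval}. That lemma is easy because the density jumps at just two radii: the derivative is a difference of two square roots, and its sign can be found by squaring.

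With one more jump the lemma fails. This answers a question recorded at the end of \cite{Rolle}, which asks whether a rotationally invariant density on a disc, monotone in the radius, can have a vertex set that is not an annulus. For large $s$, take the disc of radius $s+4$, with density proportional to $0$, $1$ and $2$ on the ranges of radii $[0,s-5)$, $[s-5,s)$ and $[s,s+4]$. By Lemma~\ref{lem:lens}, the derivative of the mass $\nu_s(c)$ of $B((c,0),s)$ has the sign of
\[
	\frac1{2s}\Bigl(\sqrt{h_{s-5}(c^2)_+}+\sqrt{h_s(c^2)_+}-2\sqrt{h_{s+4}(c^2)_+}\,\Bigr).
\]
For fixed $c$ and $e$ we have $h_{s+e}(c^2)/(4s^2)\to c^2-e^2$ as $s\to\infty$. So the displayed quantity tends to $0+5-6<0$ at $c=5$, and to $12+13-\sqrt{612}>0$ at $c=13$. For large $s$, then, $\nu_s$ takes a value on $(5,13)$ that is less than $k=\min(\nu_s(5),\nu_s(13))$, and the vertex set at $(s,k)$ is disconnected. It would be interesting to know which homotopy types of degree-Rips occur for such densities.

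\end{document}
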